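# Blocks of Random-Cluster Maps: Cauchy Condensation and Liouville Quantum Gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that non-separable planar maps weighted by the self-dual Fortuin–Kasteleyn model converge to the Liouville quantum gravity sphere, for every $q\in(0,4]$ and along all sizes. We count these maps asymptotically and prove a local limit theorem for the largest block of an unconstrained map. At $q=4$ its fluctuations are Cauchy. When blocks carry a weight, there is an explicit critical weight, below which the limit is the same sphere. At the critical weight and for $q<4$, the mass attached to a large block converges to the dual Liouville measure. For $q=4$, a block with order $n/\log n$ edges carries the critical sphere. The scaling limits use the recent convergence theorems for unconstrained maps as input.

## 1. Introduction

A planar map is a tree of non-separable blocks, and this decomposition is a standard example of a critical composition scheme. A uniform map has one giant block, whose size has Airy fluctuations [6]. Because this size is random, a scaling limit for the map does not directly give one for blocks of a prescribed size. Stufler [24] recently overcame this difficulty and proved that uniform non-separable maps converge to the Brownian sphere. He suggested extending the resulting phase diagram to decorated maps.

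Baeriswyl and Stufler [5] analysed Gibbs partitions and conditioned trees at the Cauchy boundary. They name such transfers of scaling limits as a motivation for their local limit theorems. We show that this boundary occurs in a basic model of two-dimensional gravity, the Fortuin–Kasteleyn (FK) map with $q=4$. We carry out the transfer there and for all smaller $q$.

### 1.1. Random-cluster maps and their blocks

Fix $q\in(0,4]$, and define
$$w=\sqrt q=2\cos\pi\beta,\qquad \beta\in[0,\tfrac12),\qquad \alpha=\frac1{1-\beta}=\frac4{\gamma^2},\qquad \rho=\frac1{8(2+w)}.$$
Thus $\alpha\in[1,2)$ and $\gamma\in(\sqrt2,2]$. By a *map* we mean a rooted planar map $M$ with a set $A$ of *open* edges. The other edges are *closed*, and the size $|M|$ is the total number of edges. If $k(A)$ denotes the number of open clusters, then the number of FK interfaces and the weight of the map are
$$\ell(M)=2k(A)+|A|-|V(M)|,\qquad \omega(M)=w^{\ell(M)-1}. \tag{1.1}$$

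A *block* is a non-separable map. Let $Z_n$ and $b_n$ be the total weights of maps and of blocks of size $n$, with $Z_0=b_0=1$. Write $M(z)$ and $B(y)$ for their generating functions. The weight is multiplicative over blocks, so Tutte's decomposition [25] gives
$$M(z)=B(zM(z)^2). \tag{1.2}$$

Let $\mathsf M_n$ be a map of size $n$ and $\mathsf V_m$ a block of size $m$, each drawn proportionally to $\omega$. For $u>0$, the map $\mathsf M_n^u$ is drawn with an additional factor $u$ per block. We will see that $M'(\rho)<\infty$, and we set
$$\tau=\rho M(\rho)^2,\qquad \nu=\frac{2\rho M'(\rho)}{M(\rho)+2\rho M'(\rho)},$$
$$\nu_u=\frac{u\nu M(\rho)}{1+u(M(\rho)-1)},\qquad u_c=\frac1{1-(1-\nu)M(\rho)}.$$
Here $\nu_u$ increases with $u$, $\nu_1=\nu<1$ and $\nu_{u_c}=1$.

### 1.2. Main results

Write $\mathbf S_\gamma$ for the unit-area $\gamma$-Liouville quantum gravity (LQG) sphere.

**Non-separable maps.** Theorem 5.3 gives deterministic $\bar\lambda_m\to\infty$ such that
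$$\bar\lambda_m^{-1}\mathsf V_m\xrightarrow{d}\mathbf S_\gamma$$
in the Gromov–Hausdorff–Prokhorov (GHP) sense, for every $q\in(0,4]$.

**Enumeration and the Cauchy boundary.** By Theorem 3.2, $b_m\tau^m$ is asymptotic to an explicit multiple of $m^{-1-\alpha}$ if $q<4$, and of $(m\log m)^{-2}$ if $q=4$. Theorem 4.1 gives an $\alpha$-stable local limit law for the largest block. At $q=4$ this block contains the fraction
$$1-\nu=\frac{12-\pi^2}{3(\pi^2-4)}\approx0.121$$
of the edges of $\mathsf M_n$, with asymmetric Cauchy fluctuations of order $n/\log^2n$.

**Phase transition.** For $u<u_c$, the map $\mathsf M_n^u$ converges to $\mathbf S_\gamma$. At $u=u_c$ and $q<4$, the mass hanging from a large root block converges to the atomic Liouville measure with dual parameter $4/\gamma$. At $u=u_c$ and $q=4$ no atoms appear, and the whole map converges to $\mathbf S_2$ in the Gromov–Prokhorov (GP) sense.

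| Range | Block tree | Limit | Source |
|---|---|---|---|
| $u<u_c$ | subcritical | $\mathbf S_\gamma$ (GHP) | Theorem 6.2 |
| $u=u_c$, $q=4$ | critical, Cauchy | $\mathbf S_2$ (GP) | Theorem 6.4 |
| $u=u_c$, $q<4$ | critical, $\alpha$-stable | root block: $\mathbf S_\gamma$ with its dual measure | Theorem 6.5 |
| $u>u_c$ | critical, finite variance | Brownian tree | Known [23, Thm. 6.62] |

The scaling limits rest on the preprints [21], whose results are quoted in Theorem 2.1. Theorems 3.2 and 4.1 do not depend on them. We leave open the metric limit of the whole map when $u=u_c$ and $q<4$.

### 1.3. Earlier work and method

The case $q=1$ is that of uniform maps, treated in [6, 17, 24]. Albenque, Fusy and Salvy [3] obtained the enumeration and the block-size transition for tree-rooted maps, which correspond to $q=0$. Duplantier and Sheffield [14] described LQG with parameter above $2$ as a tree of bubbles with the dual parameter. For the corresponding atomic measure, see [7]. Duplantier and Guitter [13] matched the predictions of this duality with block-weighted maps.

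We borrow from [24] the use of Wiener's theorem to deconvolve a stable law; see also [16] for a Tauberian approach. Two further arguments are needed here.

First, [24] passes through a second, simple core. The simple core of an FK map treats open and closed edges differently and is no longer the self-dual model. We replace it by a second-moment argument for inserted submaps.

Second, the theorems in [21] give no formula for the distance normalisation. We derive the regularity that we need from conformal rigidity.

### 1.4. Organisation of the paper

Section 2 collects the probabilistic inputs. Section 3 contains the enumeration and is independent of Section 2. Section 4 treats the giant block, Section 5 blocks of prescribed size, and Section 6 the phase transition.

### 1.5. Notation

For a map $M$, we write $\lambda^{-1}M$ for its vertex set, equipped with the graph distance divided by $\lambda$ and the degree measure $\deg(\cdot)/(2|M|)$. Distances use both open and closed edges. The symbols $O_p$ and $o_p$ have their usual meanings. Positive constants $c,C$ may change from line to line.

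## 2. Probabilistic framework and background

### Unconstrained maps

A map of size $n$ defines a surface glued from $4n$ equilateral triangles, one for each incidence of a vertex, an edge and a face. Let $\phi_n$ be the uniformisation of the surface of $\mathsf M_n$ that sends three independent area-distributed points to $0,1,\infty$. Realise $\mathbf S_\gamma=(\widehat{\mathbb C},D_h,\mu_h)$ with the same normalisation. The metric $D_h$ is continuous, and $\mu_h$ is diffuse with full support.

**Theorem 2.1** ([21]). *For each $q\in(0,4]$ there are deterministic $\lambda_n\to\infty$ with the following properties.*

*(a) $\lambda_n^{-1}\mathsf M_n\xrightarrow{d}\mathbf S_\gamma$ in the GHP sense.*

*(b) Jointly in distribution, the image under $\phi_n$ of normalised area converges weakly to $\mu_h$, and the set of triples $(\phi_n(v),\phi_n(v'),d(v,v')/\lambda_n)$ converges in Hausdorff distance to the graph of $D_h$. The largest spherical diameter of an embedded triangle tends to zero.*

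We also use that $\mu_h$ almost surely determines the field $h$, and hence $D_h$. This is proved in [8] for $\gamma<2$ and in [26] for $\gamma=2$. The reconstruction is local, and it applies to the sphere by local absolute continuity.

### The block tree

Iterating (1.2) encodes a map of size $n$ by a plane tree with $2n+1$ vertices [1, 23]. A vertex with $2m$ children carries a block of size $m$, and its children correspond to the corners of this block.

Let $u\le u_c$. The *Boltzmann block* $\mathsf B$ takes a value $G$ of positive size with probability proportional to $u\,\omega(G)\tau^{|G|}$. It is the vertex map with probability proportional to $1$. Put $\eta=|\mathsf B|$. Differentiating (1.2) gives $\mathbb E[2\eta]=\nu_u$.

Let $\mathsf B_1,\mathsf B_2,\dots$ be independent copies of $\mathsf B$, and let $S_k$ be the total size of the first $k$. By the cycle lemma, the blocks of $\mathsf M_n^u$ in depth-first order are distributed, up to a cyclic shift, as
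$$\big((\mathsf B_1,\dots,\mathsf B_{2n+1})\mid S_{2n+1}=n\big). \tag{2.1}$$

The unconditioned sequence encodes a forest of independent Bienaymé–Galton–Watson (BGW) trees. Consider the vertices of this forest whose $L$th ancestor is among the first $2n$ vertices, and whose $k$th ancestor carries a block in a set $\mathcal A_k$ for each $k\le L$. By the branching property, their expected number is
$$2n\prod_{k=1}^L\mathbb E[2\eta;\mathsf B\in\mathcal A_k]. \tag{2.2}$$

### Stable normalisations

By Theorem 3.2, $\mathbb P(\eta=m)$ varies regularly with index $-1-\alpha$. Set
$$a_n=\min\{k:2n\mathbb P(\eta>k)\le1\},\qquad m_n=n-2n\mathbb E[\eta;\eta\le a_n].$$
Let $f$ be the stable density with characteristic function
$$t\mapsto\exp\int_0^\infty(e^{itx}-1-itx1_{x\le1})\,\alpha x^{-1-\alpha}\,dx.$$
It is continuous and positive on $\mathbb R$, and its Fourier transform has no zeros. The local limit theorem [20, Thm. 4.2.1] and the functional stable limit theorem give
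$$\sup_k\Big|a_n\mathbb P(S_{2n}=n-k)-f\Big(\frac{m_n-k}{a_n}\Big)\Big|\to0,\qquad \max_{k\le2n}\Big|2S_k-k+\frac{km_n}n\Big|=O_p(a_n). \tag{2.3}$$
If $m_n/a_n\to\infty$, the local large deviation theorem ([9, Thm. 2.4]; see also [12]) gives
$$\mathbb P(S_{2n+1}=n)\sim2n\,\mathbb P(\eta=\lfloor m_n\rfloor). \tag{2.4}$$
Finally, suppose that $u=1$ and $n'=n+O(a_n)$. Then $a_{n'}\sim a_n$ and $n|\mathbb P(\eta>a_n)-\mathbb P(\eta>a_{n'})|\to0$. Therefore
$$m_{n'}-m_n=(1-\nu)(n'-n)+o(a_n). \tag{2.5}$$

## 3. Enumeration

By Sheffield's bijection [22], $Z_n\rho^n$ is the probability that a random word of length $2n$ reduces to the empty word. In particular, $Z_n\rho^n\le1$. For $q<4$, Gwynne and Sun [19] showed that this probability is $n^{-1-\alpha+o(1)}$.

We use the elliptic solution of the $O(n)$ model, which goes back to Gaudin and Kostov [18]. See [11] for its combinatorial form and [10] for volume asymptotics with loop weight below $2$. We give a full derivation because we need complex asymptotics in the edge variable, including at $q=4$.

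### 3.1. A parametrisation

Put $\kappa=\tan^2(\pi\beta/2)=(2-w)/(2+w)$. With all sums over $j\ge1$, define
$$L_1=1+\frac2\beta\sum\frac{\sinh j\beta t}{\sinh jt},\qquad L_2=\frac4{\beta^2}\sum\frac{j(\cosh j\beta t-1)}{\sinh jt},$$
$$L_3=\frac13+\sum\Big(\frac{4j\cosh j\beta t}{\sinh jt}-\frac2{\sinh^2jt}\Big),\qquad L_4=\frac8\beta\sum\frac{j^2\sinh j\beta t}{\sinh jt}.$$
Expressions at $\beta=0$ are understood as limits.

**Lemma 3.1.** *For $t>0$, let $\varepsilon=L_2/L_1^2$ and $z=\rho(1-\varepsilon)$. Then $z\in[0,\rho)$ and*
$$2w\rho(1-\varepsilon)^2M(z)=1-\varepsilon+\frac\kappa3+\frac\kappa{3\beta^2}\Big(\frac{L_4}{L_1^3}-\frac{3L_3}{L_1^2}\Big). \tag{3.1}$$

*Proof.* Since $\varepsilon>0$ and $Z_n\rho^n\le1$, the case $\beta=0$ follows from the others by dominated convergence. Assume that $\beta>0$.

*Step 1: the loop equation.* Consider planar maps with a root face of degree $\ell$ and all other faces triangles. Decorate them with disjoint loops that cross exactly two sides of every triangle and no boundary edge. Let $F_\ell(x)$ count these objects with weight $x$ per triangle and $w$ per loop, and let $F_0=1$.

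Either the root edge is a bridge, or it borders a ring of triangles followed by a loop. Suppose that this ring has $k+1$ outer and $k'$ inner edges. Removing the bridge or the ring gives, for $\ell\ge1$,
$$F_\ell=\sum_{k=0}^{\ell-2}F_kF_{\ell-2-k}+w\sum_{k,k'\ge0}\binom{k+k'}kx^{k+k'+1}F_{k'}F_{\ell+k-1}. \tag{3.2}$$

An FK map of size $n$ corresponds to such a triangulation of the sphere with $2n$ triangles [22]. Its loops are the FK interfaces, and its root is a crossed edge oriented away from its primal endpoint. Open this edge into a triangle whose third side bounds a face of degree one at that endpoint. This yields
$$F_1(x)=wxM(x^2). \tag{3.3}$$

*Step 2: an explicit solution.* Let $T=\pi/t$, $Q=e^{-2\pi T}$ and $v=(1-\beta)/2$. Then $w=-2\cos2\pi v$ and $\kappa=\cot^2\pi v$. With $\vartheta(s)=\theta_1(\pi s\mid iT)$, the Kronecker function is
$$\Phi_v(s)=\frac{\vartheta'(0)\vartheta(s+v)}{\vartheta(s)\vartheta(v)}=\pi\cot\pi s+\pi\cot\pi v+4\pi\sum_{j,k\ge1}Q^{jk}\sin2\pi(js+kv). \tag{3.4}$$
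The series converges for $|\operatorname{Im}s|<T$. The function has period $1$ and satisfies $\Phi_v(s+iT)=e^{-2\pi iv}\Phi_v(s)$. Write
$$\Phi_v(s)=s^{-1}+e_1+e_2s+e_3s^2+O(s^3),\qquad \Phi_{1/2}(s)=s^{-1}+(e_2-d)s+O(s^3).$$
By (3.4),
$$d=8\pi^2\sum_{j\ge1}j\Big(\operatorname{Re}\frac{Q^je^{2\pi iv}}{1-Q^je^{2\pi iv}}+\frac{Q^j}{1+Q^j}\Big)>0.$$
As $Q\to0$, we have $d\asymp Q$ and $e_1=\pi\cot\pi v+O(Q)$.

Take $Q$ small. Let $K=\sqrt{(2-w)/d}$ and $x=(2Ke_1\tan\pi v)^{-1}$, and define
$$\zeta(s)=\frac1{2x}+iK\Phi_{1/2}(s),$$
$$W=\frac K{2-w}\Big(i\Phi_{1/2}(s)+e_1\cot\pi v-\frac{e^{i\pi v}\Phi_v(s)+e^{-i\pi v}\Phi_v(-s)}{2\sin\pi v}\Big).$$
The function $\zeta$ is elliptic of order two, with periods $1$ and $2iT$. It is invariant under $s\mapsto\pm iT-s$, real on the lines $\operatorname{Im}s=\pm T/2$, and satisfies $\zeta(-s)=1/x-\zeta(s)$. Hence it maps the cylinder $|\operatorname{Im}s|<T/2$ conformally onto the complement of two real segments. Let $I$ be the image of the lower boundary.

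The function $W$ is invariant under $s\mapsto iT-s$, so it is an analytic function of $\zeta\in\mathbb C\setminus I$. Expansion at $s=0$ gives
$$W=\sum_{\ell\ge0}\widetilde F_\ell\,\zeta^{-\ell-1},\qquad \widetilde F_0=1,\qquad \widetilde F_1=\frac1{2x}+\frac{K^3e_3\cot\pi v}{2-w}. \tag{3.5}$$
The two sides of $I$ correspond to $s$ and $-iT-s$. Quasi-periodicity and $2\cos2\pi v+w=0$ give
$$W(\zeta+i0)+W(\zeta-i0)=U(\zeta):=\zeta-wW(1/x-\zeta),\qquad \zeta\in I.$$
Consequently, $W^2-UW$ has no jump across $I$ and extends analytically there.

*Step 3: identification.* The double series in (3.4) is $O(\sqrt Q)$ on the cylinder, while $K\asymp Q^{-1/2}$. The cotangent terms cancel in $W$, and they cancel up to $O(\sqrt Q)$ in $\zeta/K$ on the lower boundary. Thus $W$ and $I$ stay bounded as $Q\to0$. It follows that $|\widetilde F_\ell|\le C^{\ell+1}$ uniformly.

Integrate $\zeta^{\ell-1}(W^2-UW)$ over a large fixed circle. The integral vanishes, which says that $(\widetilde F_\ell)$ solves (3.2). Induction on the order in $x$, and then on $\ell$, shows that $\widetilde F_\ell$ has the asymptotic expansion $F_\ell(x)$ as $x\to0$. The uniform bound controls the tail of the infinite sum in this induction. By (3.3) and (3.5), with $z=x^2$,
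$$z=\frac{2\rho d}{e_1^2},\qquad 2wzM(z)=1+\frac{\kappa e_3}{e_1d}. \tag{3.6}$$
Indeed, both sides of the second identity are meromorphic at $Q=0$ and have the same expansion.

*Step 4: the modular transformation.* Let $\wp$ be the Weierstrass function with periods $1$ and $iT$. From
$$s\Phi_v(s)=\exp\big(e_1s-\tfrac12\wp(v)s^2-\tfrac16\wp'(v)s^3+O(s^4)\big)$$
we obtain
$$2d=e_1^2-\wp(v)+\wp(\tfrac12),\qquad 6e_3=e_1^3-3e_1\wp(v)-\wp'(v).$$
Jacobi's imaginary transformation and product formula give, for $|y|<1/2$,
$$\log\vartheta(\tfrac12-y)=\mathrm{const}-ty^2-\sum_{j\ge1}\frac{\cosh2jty}{j\sinh jt}.$$
Also,
$$t^{-2}\wp(v)=\frac13+\sum_{k\in\mathbb Z}\frac1{\sinh^2t(v+k)}-\sum_{k\ne0}\frac1{\sinh^2tk}.$$
Hence
$$e_1=\beta tL_1,\quad \wp(v)-\wp(\tfrac12)=\beta^2t^2L_2,\quad \wp(v)=t^2L_3,\quad \wp'(v)=-\beta t^3L_4.$$
The first identity in (3.6) becomes $z=\rho(1-\varepsilon)$. The second, multiplied by $z/\rho$, becomes (3.1). Since $d>0$ and $L_2>0$, we have $0<z<\rho$ for all $t>0$. Analytic continuation extends (3.1) from small $t$ to all $t>0$. ∎

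### 3.2. Coefficient asymptotics

**Theorem 3.2.** *We have*
$$M(\rho)=\frac4w\Big(2+w-\frac{(2-w)(1-\beta^2)}{3\beta^2}\Big),\qquad 2M(\rho)+\rho M'(\rho)=\frac4w\Big(2+w-\frac{(2-w)(1-\beta)}\beta\Big).$$
*At $q=4$ these values are $8-2\pi^2/3$ and $8$. Moreover,*
$$Z_n\rho^n\sim\begin{cases}\dfrac{c_q}{\Gamma(-\alpha)}\,n^{-1-\alpha},&q<4,\\[2mm] \dfrac{4\pi^2}{n^2\log^2n},&q=4,\end{cases}\qquad c_q=\frac{32(2-w)(1-\beta)}{w\beta^3}\Big(\frac\beta2\Big)^{2\alpha},$$
*and*
$$b_m\tau^m\sim(1-\nu)^{1+\alpha}Z_m\rho^m.$$

*Proof.* Let $\operatorname{Re}t\to\infty$ with $\operatorname{Im}t$ bounded, and put $X=e^{-(1-\beta)t}$. Suppose first that $\beta>0$, and let $\alpha'=\min(2\alpha-1,2)>\alpha$. Up to errors $O(|X|^{\alpha'})$,
$$L_1=1+\frac{2X}\beta,\qquad L_2=\frac{4X-8X^\alpha}{\beta^2},\qquad L_3=\frac13+4X,\qquad L_4=\frac{8X}\beta.$$
To the same precision, $X=\beta^2\varepsilon/4+2(\beta^2\varepsilon/4)^\alpha$, and the last bracket in (3.1) is $-1+12(1-\beta)X/\beta$. The right side of (3.1) therefore equals
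$$1-\frac{\kappa(1-\beta^2)}{3\beta^2}-\Big(1-\frac{\kappa(1-\beta)}\beta\Big)\varepsilon+2w\rho c_q\varepsilon^\alpha+O(|\varepsilon|^{\alpha'}). \tag{3.7}$$
If $\beta=0$, then up to errors $O(|tX|^2)$,
$$L_1=1+4tX,\qquad L_2=4t^2X,\qquad L_3=\tfrac13+8X,\qquad L_4=16tX.$$
The right side of (3.1) is now
$$1-\frac{\pi^2}{12}-\varepsilon+\frac{\pi^2}2\varepsilon\,(t^{-1}-t^{-2})+O(|\varepsilon|^2). \tag{3.8}$$

In both cases the derivative of $\log\varepsilon$ with respect to $t$ tends to $-(1-\beta)$, uniformly on horizontal half-strips. Thus $t$ is an analytic function of $\varepsilon$ for small $|\varepsilon|$ with $|\arg\varepsilon|<\pi$, and (3.1) continues $M$ to this region. Cauchy's estimates allow us to differentiate (3.7) and (3.8) in smaller sectors. This gives the stated values at $\rho$, as well as
$$\rho^2M''(z)\sim\begin{cases}c_q\alpha(\alpha-1)\varepsilon^{\alpha-2},&q<4,\\ 4\pi^2\varepsilon^{-1}\log^{-2}(1/\varepsilon),&q=4.\end{cases} \tag{3.9}$$

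By (1.2) and monotone convergence, $B(\tau)=M(\rho)$ and $2\rho M(\rho)B'(\tau)=\nu<1$. If $|z|=\rho$ and $z\ne\rho$, then $|zM(z)^2|<\tau$ and $|2zM(z)B'(zM(z)^2)|<1$. The implicit function theorem continues $M$ past such a point. The transfer theorems [15, Ch. VI], applied to (3.9), now give the asymptotics of $Z_n$.

Next let $y=zM(z)^2$. Its derivative has a positive limit at $\rho$, so it can be inverted in sectors, and $1-y/\tau\sim\varepsilon/(1-\nu)$. This continues $B$ near $\tau$. Differentiating (1.2) twice gives
$$\tau^2B''(y)\sim(1-\nu)^3\rho^2M''(z). \tag{3.10}$$

It remains to continue $B$ past the other points of $|y|=\tau$. In a block with at least three vertices, collapse each maximal bundle of parallel edges separated by faces of degree two. Declare the resulting edge open if the bundle contained an open edge. Closed and open bundles have generating functions
$$\varphi_0(y)=\frac y{1-y},\qquad \varphi_1(y)=\frac1w\Big(\frac{(1+w)y}{1-(1+w)y}-\frac y{1-y}\Big).$$
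Hence
$$B(y)=R(y)+\sum_{i=0}^1y\varphi_i'(y)B_i(\varphi_0(y),\varphi_1(y)).$$
Here $B_i$ counts collapsed blocks whose root edge has state $i$, by their other edges. The rational function $R$ counts blocks with at most two vertices.

Finiteness of $B(\tau)$ implies that $(1+w)\tau<1$ and that each $B_i$ converges at $(\varphi_0(\tau),\varphi_1(\tau))$. For $|y|=\tau$ with $y\ne\tau$, we have $|\varphi_i(y)|<\varphi_i(\tau)$, so $B$ is analytic at $y$. Transferring (3.10) completes the proof. ∎

At $q=1$ these formulas give the known values $\nu=2/3$ and $u_c=9/5$. As $q\downarrow0$ they give $u_c\approx3.02$, in agreement with [3]. At $q=4$ they give $u_c\approx1.21$.

## 4. The condensation regime

Let $\mathsf C_n$ be the largest block of $\mathsf M_n^u$, with ties broken uniformly, and let $C_n=|\mathsf C_n|$. Re-root the map at a uniform corner of $\mathsf C_n$. The maps attached in its $2C_n$ corners are called its *branches*.

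Parts (a) and (b) below follow the single-big-jump arguments of [4, 5]. At $q=4$, [5, Thm. 3.4] makes (a) uniform over all $k$.

**Theorem 4.1** (The giant block). *Suppose that $u<u_c$, or that $q=4$ and $u=u_c$. Then, respectively,*
$$m_n\sim(1-\nu_u)n\qquad\text{or}\qquad m_n\sim\frac{\pi^2(12-\pi^2)}{(\pi^2-4)(\pi^2-6)}\,\frac n{\log n}.$$
*In both cases $a_n=o(m_n)$, and the following statements hold.*

*(a) $a_n\mathbb P(C_n=k)=f((m_n-k)/a_n)+o(1)$, uniformly for bounded $(m_n-k)/a_n$.*

*(b) The $2n$ blocks that follow $\mathsf C_n$ in the cyclic depth-first order of the original tree are within total variation distance $o(1)$ of $(\mathsf B_1,\dots,\mathsf B_{2n})$.*

*(c) Given $C_n=k$, the block $\mathsf C_n$ has the law of $\mathsf V_k$. It is independent of its branches, which are exchangeable. The largest branch has size $o_p(n)$.*

*Proof.* The estimates for $m_n$ and $a_n$ are immediate when $u<u_c$. In the other case, Theorem 3.2 gives
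$$\mathbb P(\eta=k)\sim\frac{c_*}{(k\log k)^2},\qquad c_*=\frac{4\pi^2(1-\nu)^2}{\nu M(\rho)}.$$
Hence $a_n\sim2c_*n/\log^2n$ and $m_n=2n\mathbb E[\eta;\eta>a_n]\sim2c_*n/\log n$.

Fix $R$. Consider $\mathbf x\in\mathbb N_0^{2n}$ with maximum below $m_n/2$ and sum $n-k$, where $|k-m_n|\le Ra_n$. By (2.1) and (2.4), the sizes following the largest one equal $\mathbf x$ with probability
$$\frac{(2n+1)\mathbb P(\eta=k)}{\mathbb P(S_{2n+1}=n)}\prod_i\mathbb P(\eta=x_i)=(1+o(1))\prod_i\mathbb P(\eta=x_i).$$
These vectors carry almost all of the product measure when $R$ is large. This proves (b).

Summing over $\mathbf x$ gives a lower bound for $\mathbb P(C_n=k)$. Dropping the restriction on the maximum gives an upper bound. The vectors added in this way have product measure at most
$$2n\,\mathbb P(\eta\ge m_n/2)\sup_j\mathbb P(S_{2n-1}=j)=o(1/a_n).$$
Thus (a) follows from (2.3).

Given $C_n$, the probability of a re-rooted map is the weight of its root block times a symmetric function of its branches. This gives the first two assertions of (c).

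In the original tree, each branch is a subtree of the vertex carrying $\mathsf C_n$, except that one branch also contains everything outside the subtree of that vertex. It is therefore coded by at most two intervals of the sequence in (b). The walk $2S_k-k$ has increment $0$ or $-1$ over each of them. By (2.3), their lengths are uniformly $O_p(na_n/m_n)=o_p(n)$. ∎

Let $\pi_n$ be the image of the degree measure of $\mathsf M_n^u$ when each branch is collapsed to its attachment vertex. The next argument is due to Addario-Berry and Wen [2].

**Lemma 4.2.** *In the setting of Theorem 4.1, rescale $\mathsf C_n$ by a function of $n$ and $C_n$. If the resulting spaces are Gromov–Hausdorff tight, then the Prokhorov distance between $\pi_n$ and the degree measure of $\mathsf C_n$ tends to zero in probability.*

*Proof.* A corner with a branch of size $j$ contributes mass $(1+2j)/(2n)$ to $\pi_n$. Condition on $\mathsf C_n$ and on the multiset of these masses $p_i$. They are assigned to the corners by a uniform permutation. Thus the $\pi_n$-mass of a vertex set has mean equal to its degree measure, and variance at most $\sum p_i^2\le\max p_i=o_p(1)$. Apply Chebyshev's inequality to a partition into $O_p(1)$ sets of small diameter. ∎

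**Proposition 4.3.** *Let $u=1$. Then $\lambda_n^{-1}\mathsf C_n\xrightarrow{d}\mathbf S_\gamma$ in the GHP sense. For every $\epsilon>0$,*
$$n\,\mathbb P(\operatorname{diam}\mathsf B>\epsilon\lambda_n)\to0. \tag{4.1}$$

*Proof.* Since $\mu_h$ has full support, Theorem 2.1(a) implies that the smallest mass of an open ball of radius $\epsilon\lambda_n$ in $\mathsf M_n$ is bounded away from zero in probability. A branch of height exceeding $\epsilon\lambda_n$ contains such a ball that avoids its attachment vertex. By Theorem 4.1(c), the largest branch height is therefore $o_p(\lambda_n)$.

The block $\mathsf C_n$ is isometrically embedded in $\mathsf M_n$, so Lemma 4.2 gives the convergence. All other blocks lie in branches, and their maximal diameter is $o_p(\lambda_n)$. Theorem 4.1(b) now yields (4.1). ∎

## 5. Non-separable maps of prescribed size

Throughout this section, $u=1$.

### 5.1. Regularity of the normalisation

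**Lemma 5.1.** *If $n'=n+O(a_n)$, then $\lambda_{n'}\sim\lambda_n$.*

*Proof.* Fix $R>1$ and $\epsilon>0$, and set
$$J_n=\{j\in[a_n,Ra_n]\cap\mathbb N:|\log(\lambda_{n-j}/\lambda_n)|>\epsilon\}.$$
It suffices to prove that $|J_n|=o(a_n)$. Indeed, for large $R$ there is then an index $n''$ such that $\lambda_{n''}$ is within a factor $e^\epsilon$ of both $\lambda_n$ and $\lambda_{n'}$.

Suppose that $|J_n|\ge ca_n$ along a subsequence. By Theorem 4.1, the first $\lfloor m_n\rfloor$ subtrees of the vertex carrying $\mathsf C_n$ are close in total variation to independent BGW trees. For $j\in J_n$, such a tree encodes a map of size $j$ with probability
$$Z_j\rho^j/M(\rho)\asymp1/(na_n).$$
Hence, with probability bounded away from zero, one of these subtrees encodes a map with size in $J_n$. Condition on this event and remove the first such map. We obtain a map $\mathsf M'$ with a marked corner.

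The conditional law of $\mathsf M_n$ is at most a constant times its original law. A given map $M'$ of size $n-j$ with a given corner arises with probability at most $C\omega(M')Z_j/Z_n$, and
$$\sum_{j\in J_n}nZ_{n-j}Z_j/Z_n=O(1).$$
Thus the law of $\mathsf M'$ and its corner is at most a constant times a mixture of the laws of $\mathsf M_{n-j}$ with a uniform corner.

The marked corner is an edge $\sigma_n$ of the triangulated surface of $\mathsf M'$. The complement of $\sigma_n$ embeds conformally into the surface of $\mathsf M_n$ and has relative area $1-o(1)$ there. We may therefore use the same three points to normalise the uniformisations $\phi_n'$ and $\phi_n$, outside an event of probability $o(1)$.

Apply Theorem 2.1(b) to both maps, each with its own distance normalisation. Pass to a subsequence and a Skorokhod representation. We obtain limits $(\mu',D')$ and $(\mu,D)$ whose laws are absolutely continuous with respect to that of $(\mu_h,D_h)$. Moreover, $\phi_n'(\sigma_n)$ shrinks to a point $p$. Since $\mu_h$ is diffuse, $p\notin\{0,1,\infty\}$.

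The maps $\phi_n\circ(\phi_n')^{-1}$ are univalent off $\phi_n'(\sigma_n)$ and fix $0,1,\infty$. Such maps form a normal family, and each limit is univalent on $\widehat{\mathbb C}\setminus\{p\}$. Each limit is therefore a Möbius map fixing three points, that is, the identity. It follows that $\mu=\mu'$. The measure determines the metric, so $D=D'$.

Take two vertices of $\mathsf M'$ whose images converge to distinct points other than $p$. Their graph distance is the same in both maps. Since $D=D'$, we get $\lambda_{|\mathsf M'|}/\lambda_n\to1$. This contradicts the definition of $J_n$. ∎

### 5.2. Inserting a block

Let $H$ be a loopless block with an oriented edge $e=xy$. Let $G$ be a block with at least two edges and root edge $x'y'$. Draw $G$ in the face to the left of $e$. Add closed edges $xx'$ and $yy'$ so that they bound a quadrangular face together with $e$ and $x'y'$. Keep the root of $H$, and call the result $H\oplus_eG$.

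This map is a block of size $|H|+|G|+2$, and $H$ embeds into it isometrically. By (1.1),
$$\omega(H\oplus_eG)=w\,\omega(H)\,\omega(G).$$
A *patch of size $j$* in a block is a representation of that block as $H\oplus_eG$ with $|G|=j$. The patch is determined by its base edge $e$. If $Y_j$ counts the patches of size $j$ in $\mathsf V_m$, then for every bounded $F$,
$$\mathbb E[Y_jF(\mathsf V_m)]=\Lambda_j\,\mathbb E[F(\mathsf V_{m-j-2}\oplus_e\mathsf V'_j)],\qquad \Lambda_j=\frac{2w(m-j-2)b_{m-j-2}b_j}{b_m}. \tag{5.1}$$
On the right side the two blocks are independent and $e$ is uniform.

**Lemma 5.2.** *Let $m\sim(1-\nu)n$ and $\delta\in(0,1)$. Put $I=[\delta a_n,2\delta a_n]\cap\mathbb N$, $Y=\sum_{j\in I}Y_j$ and $\Lambda=\mathbb E[Y]$. Then*
$$\Lambda\to c\,\delta^{-\alpha},\qquad \limsup_{n\to\infty}\operatorname{Var}(Y/\Lambda)\le C\delta^\alpha,$$
*where $c$ and $C$ do not depend on $\delta$.*

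*Proof.* By Theorem 3.2, $b_{m-k}/b_m\sim\tau^k$ uniformly for $k=O(a_n)$. Thus, uniformly on $I$,
$$\Lambda_j\sim2w\tau^2M(\rho)\,m\,\mathbb P(\eta=j). \tag{5.2}$$
This proves the first assertion.

Consider two patches $H\oplus_eG$ and $H'\oplus_{e'}G'$ with sizes in $I$. Let $T$ and $T'$ be their pairs of added edges. Each pair is an edge cut. The graphs $H$ and $G$ are 2-edge-connected, so $T'$ meets each of them in zero or two edges. The same holds with the two patches exchanged. This leaves three cases.

*Equal cuts.* If $T=T'$, each base edge is determined by one of the two faces adjacent to $T$. There are at most $2Y$ such ordered pairs.

*Nested patches.* Suppose that $T'\subset E(G)$; the case $T\subset E(G')$ is symmetric. The connected graph $H\cup T$ avoids $T'$ and has more than $m/2$ edges, so it lies in $H'$. Hence $G$ contains $G'$, $T'$ and $e'$, and its root edge lies in $H'$.

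Deleting a two-terminal subgraph parallel to an edge preserves non-separability. Therefore $G=G_0\oplus_{e'}G'$ for a rooted block $G_0$ of some size $i\ge1$. Counting both insertions as in (5.1), the expected number of these pairs is at most
$$Cm\sum_{j'\in I}b_{j'}\tau^{j'}\sum_{i\ge1}ib_i\tau^i\le C'\Lambda,$$
because $B'(\tau)<\infty$.

*Disjoint patches.* Otherwise $T'\subset E(H)$ and $T\subset E(H')$. The connected graph $G\cup T$ then lies in $H'$, and so does $e$. The symmetric statement also holds. Both patches can thus be removed, leaving a block with two marked oriented edges. The expected number of these pairs is at most
$$\sum_{j,j'\in I}(2wm)^2\,\frac{b_{m-j-j'-4}\,b_jb_{j'}}{b_m}=(1+o(1))\Lambda^2.$$

Together, these bounds give $\mathbb E[Y^2]\le(1+o(1))\Lambda^2+C\Lambda$. ∎

### 5.3. The scaling limit

Define
$$N(m)=\min\{n:m_n\ge m\}\sim\frac m{1-\nu},\qquad \bar\lambda_m=\lambda_{N(m)}.$$

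**Theorem 5.3** (Non-separable FK maps). *For every $q\in(0,4]$, as $m\to\infty$ through all integers,*
$$\bar\lambda_m^{-1}\mathsf V_m\xrightarrow{d}\mathbf S_\gamma$$
*in the GHP sense. The same limit holds for $\bar\lambda_m^{-1}\mathsf V_{m'}$ whenever $m'=m+O(a_m)$.*

*Proof.* By (2.5), it suffices to show that $\lambda_n^{-1}\mathsf V_m\xrightarrow{d}\mathbf S_\gamma$ whenever $m=m_n+O(a_n)$. Fix a bounded Lipschitz function $F$ on the GHP space, and set
$$g_n(x)=\mathbb E\big[F(\lambda_n^{-1}\mathsf V_{\lfloor m_n+xa_n\rfloor})\big],$$
with value zero if the index is not positive. Every subsequence has a further subsequence along which $(m-m_n)/a_n\to x_0$ and $g_n\to g$ in the weak-$*$ topology of $L^\infty(\mathbb R)$.

We first identify $g$. For $\theta\in\mathbb R$, let $n'=n+\lfloor\theta a_n/(1-\nu)\rfloor$. Proposition 4.3 and Lemma 5.1 give $\lambda_n^{-1}\mathsf C_{n'}\xrightarrow{d}\mathbf S_\gamma$. Condition on $C_{n'}$, and use Theorem 4.1, (2.5) and Scheffé's lemma. This yields
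$$\int f(\theta-x)g(x)\,dx=\mathbb E[F(\mathbf S_\gamma)]\qquad\text{for all }\theta.$$
By Wiener's theorem, the translates of $f$ span a dense subspace of $L^1(\mathbb R)$. Hence $g=\mathbb E[F(\mathbf S_\gamma)]$ almost everywhere.

We now pass from averages to the single size $m$. By Lemma 5.2 and the Cauchy–Schwarz inequality,
$$\limsup_{n\to\infty}\Big|\mathbb E[F(\lambda_n^{-1}\mathsf V_m)]-\mathbb E\Big[\frac Y\Lambda F(\lambda_n^{-1}\mathsf V_m)\Big]\Big|\le C\|F\|_\infty\delta^{\alpha/2}. \tag{5.3}$$
Expand the second expectation using (5.1). The GHP distance between $\lambda_n^{-1}H$ and $\lambda_n^{-1}(H\oplus_eG)$ is at most
$$C\big((1+\operatorname{diam}G)/\lambda_n+|G|/m\big).$$
By (5.2) and (4.1), for every $\epsilon>0$,
$$\sum_{j\in I}\Lambda_j\,\mathbb P(\operatorname{diam}\mathsf V_j>\epsilon\lambda_n)\le Cn\,\mathbb P(\operatorname{diam}\mathsf B>\epsilon\lambda_n)\to0.$$
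The second expectation in (5.3) therefore equals
$$\sum_{j\in I}\frac{\Lambda_j}\Lambda\,\mathbb E[F(\lambda_n^{-1}\mathsf V_{m-j-2})]+o(1).$$
By (5.2) and weak-$*$ convergence, this tends to
$$\frac{\int_\delta^{2\delta}x^{-1-\alpha}g(x_0-x)\,dx}{\int_\delta^{2\delta}x^{-1-\alpha}\,dx}=\mathbb E[F(\mathbf S_\gamma)].$$
Letting $\delta\downarrow0$ in (5.3) completes the proof. ∎

## 6. The block-weighted phase transition

### 6.1. Diameters of small blocks

We have no moment bounds for $\operatorname{diam}\mathsf V_m/\bar\lambda_m$, so we work with quantiles. Under the law with $u=1$, define
$$r(K)=\min\{r\in\mathbb N_0:\mathbb P(\operatorname{diam}\mathsf B>r)\le1/K\},$$
$$\sigma(K)=\max\{k:\mathbb P(\eta\ge k)>2/K\},\qquad \chi(K)=K/\sigma(K).$$
By Theorem 3.2, $\chi(K)\asymp K^{1-1/\alpha}$ for $q<4$, and $\chi(K)\asymp\log^2K$ for $q=4$. In particular, for large $K$,
$$\sigma(K)\ge\sqrt K,\qquad 2\le\chi(K)\le\chi(\sigma(K))^2. \tag{6.1}$$
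Let $\mathcal A_K$ be the set of blocks of diameter greater than $r(K)$.

**Lemma 6.1.** *For fixed $R$, we have $r(Rm)=o(\bar\lambda_m)$. For large $K$,*
$$r(K)>4r(\sigma(K)). \tag{6.2}$$
*For each $u\le u_c$,*
$$\mathbb P(\mathsf B\in\mathcal A_K)\le C/K,\qquad \mathbb E[2\eta;\mathsf B\in\mathcal A_K]\le C\chi(K)^{-1/2}. \tag{6.3}$$

*Proof.* The first assertion follows from (4.1). Together with Theorem 5.3, it shows that $\mathbb P(\operatorname{diam}\mathsf V_m>4r(k))\ge1/2$ for all $m\ge k$, once $k$ is large. Taking $k=\sigma(K)$ and $u=1$ gives $\mathbb P(\operatorname{diam}\mathsf B>4r(k))>1/K$. This is (6.2).

The law of $\mathsf B$ for general $u$ is bounded by a constant times its law for $u=1$, which gives the first bound in (6.3). Splitting at $\eta=\sigma(K)$ bounds the expectation by $C\sigma(K)/K+\mathbb E[2\eta;\eta>\sigma(K)]$. The last term has order $\chi(K)^{-1}$ for $q<4$, and order $1/\log K$ for $q=4$. ∎

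### 6.2. Below the critical weight

From now on, $m_n$ and $a_n$ refer to the given value of $u$, while $\bar\lambda$ remains the sequence of Section 5.3.

**Theorem 6.2.** *Let $q\in(0,4]$ and $u<u_c$. Then $\bar\lambda_{\lfloor m_n\rfloor}^{-1}\mathsf M_n^u\xrightarrow{d}\mathbf S_\gamma$ in the GHP sense.*

*Proof.* By Theorems 4.1 and 5.3 and Lemma 4.2, the limit holds for $\mathsf C_n$ with the measure $\pi_n$. It remains to bound the heights of the branches.

Consider the forest coded by the sequence in Theorem 4.1(b). Every block is joined to $\mathsf C_n$ through at most two ancestral lines of this forest. It thus suffices to bound sums of block diameters along ancestral lines among the first $2n$ vertices of the independent forest.

Fix $R>1$. Put $K_0=Rn$, $K_{j+1}=\sigma(K_j)$ and $\chi_j=\chi(K_j)$. Let $J$ be the last index for which $K_J$ exceeds a sufficiently large constant. Then $K_J=O(1)$.

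Summing (2.2) over the gaps between the vertices of a chain, we find that the expected number of ancestral chains of $L$ vertices with blocks in $\mathcal A_{K_j}$ is at most
$$2n\Big(\frac{\mathbb E[2\eta;\mathsf B\in\mathcal A_{K_j}]}{1-\nu_u}\Big)^{L-1}\mathbb P(\mathsf B\in\mathcal A_{K_j})\le\frac CR\,\chi_0\cdots\chi_{j-1}\,\chi_j^{-(L-1)/3}.$$
By (6.1), $\chi_0\cdots\chi_{j-1}\le\chi_j^{2^{j+1}}$. For $L=3\cdot2^{j+2}+1$, the bound is therefore at most $C2^{-j}/R$. Also, a block in $\mathcal A_{K_0}$ occurs with probability at most $C/R$. By (2.2), the height of the forest is $O(\log n)$ with probability tending to one.

Hence, with probability at least $1-C/R-o(1)$, every ancestral line has total diameter at most
$$\sum_{j=1}^J3\cdot2^{j+2}\,r(K_{j-1})+C\log n\le C'r(Rn).$$
Here (6.2) gives $r(K_j)\le4^{-j}r(Rn)$. It also gives $r(Rn)\ge c\log^2n$, because $J\ge\log_2\log n-O(1)$ by (6.1). Since $m_n\asymp n$, Lemma 6.1 shows that $r(Rn)=o(\bar\lambda_{\lfloor m_n\rfloor})$. Let $R\to\infty$. ∎

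**Remark 6.3.** The proofs of Theorems 4.1 and 6.2 are unchanged if the weights of finitely many blocks are modified in a root-independent way, provided that $\mathbb E[2\eta]<1$. Forbidding a block of size one decreases this mean. Thus loopless FK maps and bridgeless FK maps also converge to $\mathbf S_\gamma$.

### 6.3. The critical Cauchy case

At $q=4$ and $u=u_c$, the block tree is a critical Cauchy tree of the type considered in [5, Sec. 7.3]. By (2.4) and the cycle lemma, the polynomial factor in the partition function is now $n^{-2}$, without a logarithm. The largest block contains a vanishing fraction of the edges, but it still determines the limit.

**Theorem 6.4.** *Let $q=4$ and $u=u_c$. Then $\bar\lambda_{C_n}^{-1}\mathsf M_n^u\xrightarrow{d}\mathbf S_2$ in the Gromov–Prokhorov sense.*

*Proof.* As before, the limit holds for $\mathsf C_n$ with the measure $\pi_n$. We show that a uniform corner is at distance $o_p(\bar\lambda_{C_n})$ from $\mathsf C_n$.

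A uniform corner corresponds to a uniform non-root vertex of the block tree. By Theorem 4.1(c), this vertex descends from the vertex carrying $\mathsf C_n$ with probability tending to one. Its distance to $\mathsf C_n$ is then at most the total diameter of its ancestors in the forest of Theorem 4.1(b). All these blocks have size at most $n$.

Fix $R>1$ and $\theta\in(0,1/4)$, and put $L=\lceil R\log n\rceil$. We apply (2.2), using $\mathbb E[2\eta]=1$. The expected fraction of vertices with at least $L$ ancestors, all of size at most $n$, is at most
$$(1-\mathbb E[2\eta;\eta>n])^L\le e^{-cR}.$$
Next consider the vertices for which one of the first $L$ ancestors has size at most $n$ and belongs to $\mathcal A_{n^{1-\theta}}$. By (6.3), their expected fraction is at most
$$L\big(\mathbb E[2\eta;n^{1-2\theta}<\eta\le n]+Cn^{-\theta}\big)\le CR\theta+o(1).$$
For all other vertices, the distance is at most $L\,r(n^{1-\theta})$.

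With probability tending to one, $C_n\ge n^{1-\theta/2}$. Passing from $n^{1-\theta/2}$ to $n^{1-\theta}$ takes at least $c\theta\log n/\log\log n$ iterations of $\sigma$. By Lemma 6.1,
$$L\,r(n^{1-\theta})=o\big(r(n^{1-\theta/2})\big)=o_p(\bar\lambda_{C_n}).$$
Let $\theta\downarrow0$ and then $R\to\infty$. ∎

### 6.4. Liouville duality

Suppose that $q<4$. Given $\mathbf S_\gamma$, take a Poisson process of points $(z_k,x_k)$ on $\widehat{\mathbb C}\times(0,\infty)$ with intensity
$$\mu_h(dz)\,\frac{\gamma^2}4\,x^{-1-\gamma^2/4}\,dx.$$
Up to a constant factor, $\mu_h^*=\sum_kx_k\delta_{z_k}$ is the *dual Liouville measure* with parameter $4/\gamma>2$; see [7, 13].

Consider the Boltzmann map with $u=u_c$, that is, the map coded by the unconditioned block tree. Condition its root block to have size $m$. Let $\Pi_m$ be the measure on this block obtained by giving each half-edge of the map mass $1/2$ and collapsing the attached maps.

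**Theorem 6.5** (The dual Liouville measure). *Let $q\in(0,4)$. There is a constant $c_0>0$ such that the root block, with distances divided by $\bar\lambda_m$ and equipped with both its degree measure and $c_0m^{-\alpha}\Pi_m$, converges in distribution to*
$$(\widehat{\mathbb C},D_h,\mu_h,\mu_h^*)$$
*in the GHP sense for spaces with two finite measures.*

*Proof.* The root block has the law of $\mathsf V_m$. The sizes $X_1,\dots,X_{2m}$ of the attached maps are independent of it and of each other. Since $\mathbb E[2\eta]=1$, Karamata's theorem gives $m_n/a_n\to\alpha/(\alpha-1)$. The cycle lemma, the local limit theorem and positivity of $f$ yield
$$\mathbb P(X_1=n)=\frac{\mathbb P(S_{2n+1}=n)}{2n+1}\sim c\,n^{-1-1/\alpha}.$$
Choose $c_0$ so that $2m\,\mathbb P(c_0m^{-\alpha}X_1>x)\to x^{-1/\alpha}$, and recall that $1/\alpha=\gamma^2/4$.

The $k$ largest rescaled sizes then converge to the $k$ largest masses of $\mu_h^*$. They are attached at $k$ uniform distinct corners, independently of their values. By Theorem 5.3, the block marked at these corners converges to $\mathbf S_\gamma$ marked at $k$ independent samples from $\mu_h$.

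Finally, the expected rescaled mass of the block itself, together with all attached maps of size at most $\epsilon m^\alpha$, is
$$c_0m^{-\alpha}\big(m+2m\,\mathbb E[X_1;X_1\le\epsilon m^\alpha]\big)\le C\epsilon^{1-1/\alpha}+o(1).$$
Letting $\epsilon\downarrow0$ proves the claim. ∎
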